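# Euler characteristics of real fibres as sums of signs: optimal bounds and a single signature formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parusiński and Szafraniec proved that the Euler characteristic of the fibres of a real algebraic family is a finite sum of signs of polynomials. Suppose the fibres lie in $\mathbb R^n$ and the equations have degree $d$ in the fibre variables and degree $e$ in the parameters. We prove that $O_n(d^n)$ polynomials of degree $O_n(ed^n)$ suffice, and that both orders are optimal. The bounds are explicit and do not depend on the number of parameters or equations. They follow from a stronger fact: the Euler characteristics of all real hypersurfaces of degree at most $d$, including singular and noncompact ones, are given by the signature of one symmetric polynomial matrix of size $O_n(d^n)$. Its entries can be taken affine-linear in the coefficients.

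## 1. Introduction

We write $\chi$ for the ordinary Euler characteristic and $\chi_c$ for the one with compact supports. For a real symmetric matrix, possibly singular, $\operatorname{sig}$ is the number of positive eigenvalues minus the number of negative ones. Throughout, $n,d,e\ge1$.

### Known results

Let $W$ and $X\subset W\times\mathbb R^n$ be real algebraic sets. The main theorem of Parusiński and Szafraniec [PS1] gives polynomials $g_1,\dots,g_s$ such that
$$\chi(X_w)=\operatorname{sgn}g_1(w)+\dots+\operatorname{sgn}g_s(w)\qquad\text{for all }w\in W.\tag{1}$$
Their proof constructs a quadratic form valid on a Zariski open set and then uses induction on $\dim W$. No bound on $s$ or on the degrees is given there. Other proofs appear in [CK] and [PS2].

The best general bound on $s$ that I know is Bonnard's [B1]; see [MP, Theorem 3.4]. If a sum of signs on $W$ has values in $[-N,N]$ with $N$ even, it can be rewritten with at most $3\cdot2^{\dim W-1}N$ terms. This is sharp for arbitrary sums of signs. Combined with Milnor's bound on Betti numbers [Mi], it gives $s=O\bigl(2^{\dim W}(2d)^n\bigr)$ in (1), with no control of degrees. For the family of all hypersurfaces of degree at most $d$, the exponent $\dim W$ is $\binom{n+d}{n}$. Bonnard [B2] also determined the minimal length of a generic presentation of a given function.

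For an individual set, Szafraniec [S1] and Bruce [Br] express Euler characteristics by local degrees, hence by signatures on local algebras. The dimensions of these algebras jump as the coefficients vary. Global signature formulas are known under smoothness and finiteness hypotheses [S2, Du]. There are also singly exponential algorithms for Euler characteristics and direct images [BPR, Ba]; these do not provide presentations (1).

### New results

**Theorem 1.** Let $X\subset W\times\mathbb R^n$ be defined by polynomials $P_1(w,y),\dots,P_l(w,y)$ of degree at most $d$ in $y$ and at most $e$ in $w$. Put $\nu=1$ if $l=1$, and $\nu=2$ otherwise. Then (1) holds with
$$s\le 3(n+2)(\nu d+2)^n,\qquad \deg g_j\le 12\,\nu e\,(n+2)^3(\nu d+2)^n .$$
The same bounds hold for $\chi_c(X_w)$, and for families in $W\times\mathbb{RP}^n$ defined by forms of degree $d$.

**Theorem 2.** Given $n$ and $d$, there are symmetric matrices $T(P)$ and $L(P)$, whose entries are integer polynomials in the coefficients of $P$, such that
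$$\chi(\{P=0\})=1-\operatorname{sig}T(P)=1-\operatorname{sig}L(P)$$
for **every** $P\in\mathbb R[y_1,\dots,y_n]$ of degree at most $d$. Moreover:

1. $T$ has size less than $3(n+2)(d+2)^n$ and entries of degree at most $2(n+1)(n+2)$;
2. $L$ has size at most $(2n+3)(4n+3)\bigl(120(d+1)\bigr)^n$ and entries of degree at most $1$.

The same holds, with other matrices, for $(-1)^n\chi_c(\{P=0\})$.

**Theorem 3 (lower bounds).** Let $d\ge2$.

(a) Let $d$ be even. There is a proper family as in Theorem 1, with $l=1$, for which every presentation (1) has
$$s\ge\frac{(d-1)^n}{n+1}\qquad\text{and}\qquad\max_j\deg g_j\ge e(d-1)^n .$$
Also, every affine-linear symmetric matrix $L$ satisfying the identity of Theorem 2 has size at least $(d-1)^n$.

(b) For some $l\le n+1$, every presentation (1) for the universal family of $l$ forms of degree $d$ on $\mathbb{RP}^n$ has $\max_j\deg g_j\ge(2d-1)^n$. Here $e=1$.

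For odd $d\ge3$ one applies (a) with $d-1$. So for fixed $n$, the number of signs, their degree and the size of $L$ all have optimal order.

For hypersurfaces of even degree $d>n$, the two bounds of Theorem 1 are optimal up to factors $O(n^2)$ and $O(n^3)$ respectively. Part (b) shows that the extra factor $2^n$ in the degree bound for systems is necessary, up to a polynomial in $n$. I do not know whether it is necessary in the bound on $s$.

**Corollary 4.**

(a) In the affine setting of Theorem 1, let $W$ be irreducible. The Coste–Kurdyka congruence [CK], which says that $\chi(X_w)\equiv\mu+\operatorname{sgn}g(w)\pmod 4$ generically for some integer $\mu$, holds with $\deg g\le6\nu e(n+2)^3(\nu d+2)^n$.

(b) Let $\varphi$ be a sum of $q$ signs of polynomials on $W\times\mathbb R^n$, of degree at most $e$ in $w$ and at most $d$ in $y$. Then $w\mapsto\int\varphi(w,\cdot)\,d\chi_c$ is a sum of at most $3q(n+2)(d+3)^n$ signs of polynomials of degree at most $12e(n+2)^3(d+3)^n$.

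### Method

As in [S1] and [PS1], we add pure powers of the variables to a homogeneous vector field. We then work in the global quotient algebra, whose dimension does not depend on the coefficients. Three further steps give the sharp bounds.

- The Briançon–Skoda theorem removes the contribution of the origin with a fixed multiplier. No stratification of $W$ is needed.
- A cyclic grading reduces the size of the matrix from order $d^{n+1}$ to order $d^n$.
- For noncompact fibres, a Łojasiewicz exponent enters as a coefficient of a logarithmic form, so it does not affect degrees. This device is in the spirit of Khovanskii's theory of fewnomials.

We use standard semialgebraic geometry [BCR], Morse theory, and the following two theorems.

**Eisenbud–Levine–Khimshiashvili** [EL; PS1, Theorem 2.2]. Let $F:(\mathbb R^N,\xi)\to(\mathbb R^N,0)$ be an analytic germ with finite-dimensional local algebra. Let $\rho$ be a linear form on that algebra which is positive on the Jacobian determinant. Then the form $(u,u')\mapsto\rho(uu')$ has signature $\deg_\xi F$.

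**Briançon–Skoda** [BS], with the arc criterion for integral dependence [LT]. Let $f,F_0,\dots,F_n\in\mathbb C\{x_0,\dots,x_n\}$. Suppose that $\operatorname{ord}(f\circ\gamma)\ge\min_i\operatorname{ord}(F_i\circ\gamma)$ for every holomorphic arc $\gamma$ with $\gamma(0)=0$. Then $f^{n+1}\in(F_0,\dots,F_n)$.

## 2. A signature is a sum of signs

The following form of Descartes' rule refines [PS1, Lemma 2.1]. It has no exceptional set.

**Lemma 5.** Let $T$ be a real symmetric $r\times r$ matrix, and write $\det(I+tT)=\sum_j c_jt^j$. Then
$$\operatorname{sig}T=\sum_{j=1}^r\operatorname{sgn}(c_{j-1}c_j).$$

*Proof.* The polynomial $q(t)=\det(I+tT)$ has only real roots, and $q(0)=1$. Descartes' rule is exact for such polynomials. Thus the number of negative eigenvalues is the number of sign changes in $(c_j)$, and the number of positive eigenvalues is the number of sign changes in $((-1)^jc_j)$.

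There are no two consecutive zero coefficients below the leading one. Otherwise some nonzero derivative of $q$ would have a multiple root at $0$. By Rolle's theorem, a multiple root of the derivative of a real-rooted polynomial is a multiple root of the polynomial itself. Repeating this would give $q(0)=0$.

Successive nonzero coefficients are therefore at distance one or two. A pair at distance two contributes equally to the two counts. A pair $c_{j-1},c_j$ contributes $\operatorname{sgn}(c_{j-1}c_j)$ to their difference. ∎

## 3. A residue matrix

Fix integers $m,k\ge1$ such that $D=m+k$ is even. Let $v=(v_0,\dots,v_n)$ be real forms of degree $m-1$ in $x=(x_0,\dots,x_n)$. Put
$$h=\sum_i x_i^D,\qquad F_i=x_i^{D-1}-v_i,\qquad \omega=\sum_i v_i\,dx_i,\qquad E=\sum_i x_iv_i .$$
Then
$$\sum_i x_iF_i=h-E,\qquad \sum_i F_i\,dx_i=\frac{dh}{D}-\omega.\tag{2}$$
The hypersurface $S=\{h=1\}\subset\mathbb R^{n+1}$ is diffeomorphic to a sphere.

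The Laurent polynomial $u_i=x_i^{1-D}v_i$ is homogeneous of degree $-k$. We always expand
$$\frac1{F_i}=x_i^{1-D}\sum_{j\ge0}u_i^j .$$
Products of these series have finitely many terms in each degree. Let $\operatorname{CT}$ denote the constant term. For $a,b\in\{1,\dots,D-1\}^{n+1}$, define
$$G_{ab}(v)=\operatorname{CT}\Bigl(x^{a+b}\prod_{i=0}^n\frac{h}{x_i^D-x_iv_i}\Bigr).\tag{3}$$
Write $|a|=\sum a_i$. Comparing degrees gives the following fact.

> **(∗)** The entry $G_{ab}$ is zero unless $k$ divides $|a|+|b|$. In that case it is an integer polynomial in the coefficients of $v$, homogeneous of degree $(|a|+|b|)/k$.

Let $H(v)$ be the principal submatrix of $G(v)$ on the indices with $|a|\equiv0\pmod k$. If $k$ is even, let $H'(v)$ be the one on the indices with $|a|\equiv k/2\pmod k$. If $k$ is odd, let $H'(v)$ be empty.

Call $v$ **admissible** if $h^{n+1}\in(F_0,\dots,F_n)\,\mathbb C\{x\}$.

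The index of an isolated zero of a 1-form is the local degree of its coefficient map in a chart. It does not depend on the chart. Put
$$\iota(v)=\sum_{z}\operatorname{ind}_z(-\omega|_S),$$
where $z$ runs over the zeros of $\omega|_S$ with $E(z)>0$. The next proof shows that there are finitely many.

**Proposition 6.** If $v$ and $-v$ are admissible, then
$$2\operatorname{sig}H(v)=\iota(v)+\iota(-v),\qquad 2\operatorname{sig}H'(v)=\iota(v)-\iota(-v).$$

*Proof.* Steps 1 and 2 are classical residue theory [SS, CDS]. We include them to fix the signs.

*Step 1: the algebra.* The leading monomials $x_i^{D-1}$ of the $F_i$ are pairwise coprime. Hence $A=\mathbb R[x]/(F_0,\dots,F_n)$ has the basis $x^{a-\mathbf 1}$, where $a\in\{1,\dots,D-1\}^{n+1}$ and $\mathbf 1=(1,\dots,1)$. In particular $F$ has finitely many zeros.

For a polynomial $Q$, put
$$\rho(Q)=\operatorname{CT}\frac{Q\,x_0\cdots x_n}{F_0\cdots F_n}.$$
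If $F_i$ divides $Q$, every term of this series has a positive exponent of $x_i$. So $\rho$ descends to $A$. By (3), $G(v)$ is the matrix of the form
$$(u,u')\mapsto\rho(h^{n+1}uu')\tag{4}$$
in the above basis. Put $\sigma=(n+1)(D-2)$. Then $\rho$ vanishes on polynomials of degree less than $\sigma$, and $\rho\bigl((x_0\cdots x_n)^{D-2}\bigr)=1$.

*Step 2: the trace formula.* Write $F_i(x)-F_i(x')=\sum_jF_{ij}(x,x')(x_j-x_j')$, where
$$F_{ij}=\delta_{ij}\frac{x_i^{D-1}-x_i'^{\,D-1}}{x_i-x_i'}+(\text{terms of degree}<D-2).$$
Let $\Delta=\det(F_{ij})$. Then $\Delta(x,x)$ is the Jacobian determinant $J$ of $F$. The only term of $\Delta$ of degree at least $\sigma$ in $x$ is $(x_0\cdots x_n)^{D-2}$. Hence $(\rho\otimes1)\Delta=1$.

By Cramer's rule, $(x_j-x_j')\Delta=0$ in $A\otimes A$. So $u(x)\Delta=u(x')\Delta$ for all $u\in A$. Write $\Delta=\sum_j \alpha_j\otimes\beta_j$ and apply $\rho\otimes1$ to obtain
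$$u=\sum_j\rho(u\alpha_j)\beta_j .$$
Multiplication by $g\in A$ is therefore the map $u\mapsto\sum_j\rho(gu\alpha_j)\beta_j$. Its trace is $\sum_j\rho(g\alpha_j\beta_j)=\rho(gJ)$.

*Step 3: localization.* The algebra $A$ is a product of local algebras, which are mutually orthogonal for (4). There are three kinds of factors.

- A factor with residue field $\mathbb C$ contains a square root of $-1$. Multiplication by it carries (4) to its negative, so the signature is zero.
- On the factor at the origin, if there is one, (4) vanishes by admissibility.
- Let $A_\xi$ be the factor at a real zero $\xi\ne0$, with unit $1_\xi$. Step 2 gives $\rho(1_\xi J)=\dim A_\xi>0$. Since $h(\xi)>0$, the element $h^{n+1}$ is the square of a unit in $A_\xi$. By the Eisenbud–Levine–Khimshiashvili theorem, the signature is $\deg_\xi F$.

Thus $\operatorname{sig}G(v)=\sum_{\xi\ne0}\deg_\xi F$, summed over real zeros.

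Write $x=tz$ with $t>0$ and $z\in S$. By (2),
$$\sum_iF_i\,dx_i=t^{m-1}\bigl(t^k-E(z)\bigr)\,dt-t^m\,\omega|_S .$$
So the nonzero real zeros of $F$ correspond bijectively to the zeros of $\omega|_S$ with $E>0$. Multiplying components by positive functions does not change a local degree, and $(t,z)\mapsto(t^k-E(z),z)$ preserves orientation. Hence $\deg_\xi F=\operatorname{ind}_z(-\omega|_S)$, and $\operatorname{sig}G(v)=\iota(v)$.

*Step 4: the grading.* Group the indices by the class $j$ of $|a|$ modulo $k$. By (∗), class $j$ pairs only with class $-j$. If $j\ne-j$, these two classes form a block with zero diagonal blocks, which has signature zero. Therefore
$$\iota(v)=\operatorname{sig}H(v)+\operatorname{sig}H'(v).$$
Let $\Sigma$ be the diagonal matrix with entries $(-1)^{\lfloor|a|/k\rfloor}$, on the relevant set of indices. By (∗),
$$H(-v)=\Sigma H(v)\Sigma,\qquad H'(-v)=-\Sigma H'(v)\Sigma .$$
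Hence $\iota(-v)=\operatorname{sig}H(v)-\operatorname{sig}H'(v)$. Adding and subtracting the two identities proves the proposition. ∎

## 4. Two admissible families

For a form $p$ of degree $d$ and a real number $M$, define $v_{p,M}$ by
$$\omega=Mp\,dx_0-x_0\,dp .$$
Here $m=d+1$ and $E=(M-d)x_0p$. The field $v_{p,M}$ is linear in $p$.

**Lemma 7.**

(a) For every form $f$ of degree $m$, the field $\nabla f$ is admissible.

(b) Fix $n,d,k$. For all but finitely many $M\in\mathbb R$, the field $v_{p,M}$ is admissible for every $p$.

*Proof.* In (b), first let $M$ be irrational and put $f=x_0p$. If $f=0$, then $h=\sum x_iF_i$ and there is nothing to prove. Otherwise, in both cases $E=\lambda f$ and $\omega=f\beta$, where
$$\text{(a)}\ \ \lambda=m,\ \ \beta=\frac{df}{f};\qquad\qquad\text{(b)}\ \ \lambda=M-d,\ \ \beta=M\frac{dx_0}{x_0}-\frac{dp}{p}.$$
By (2), $h\equiv\lambda f$ modulo $(F_0,\dots,F_n)$. So it suffices to check the hypothesis of the Briançon–Skoda theorem for $f$.

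Suppose it fails along an arc $\gamma(t)$ through $0$. Then $f\circ\gamma=ct^\ell+\cdots$ with $c\ne0$ and $\ell\ge1$, while every $F_i\circ\gamma$ has order greater than $\ell$. The first identity in (2) gives $h\circ\gamma=\lambda ct^\ell+\cdots$. Comparing coefficients of $t^{\ell-1}dt$ in the second identity gives
$$\frac{\lambda\ell}{D}=\operatorname{Res}_{t=0}\gamma^*\beta .$$

In case (a), this says $m\ell/D=\ell$, which contradicts $D>m$.

In case (b), put $a=\operatorname{ord}(x_0\circ\gamma)\ge1$ and $b=\operatorname{ord}(p\circ\gamma)$. The equation becomes
$$(M-d)(a+b)=D(Ma-b).$$
Since $M$ is irrational, $a+b=Da$ and $d(a+b)=Db$. Thus $b=da$ and $D=d+1=m$, again a contradiction.

It remains to pass from irrational $M$ to all but finitely many $M$. In case (b) we have $F(0)=0$. So $v_{p,M}$ is admissible exactly when $h^{n+1}u=0$ for some $u\in A$ with $u(0)=1$. The structure constants of $A$ in the monomial basis are polynomials in $(p,M)$, so this condition is semialgebraic. The set of $M$ for which it fails for some $p$ is a semialgebraic subset of $\mathbb R$ containing no irrational number. It is therefore finite. ∎

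## 5. Projective hypersurfaces and compact supports

**Proposition 8.** For every real form $f$ of degree $m$,
$$\operatorname{sig}H(\nabla f)=\chi\bigl(\mathbb{RP}^n\setminus\{f=0\}\bigr).$$
If $m$ is even, then also $\operatorname{sig}H'(\nabla f)=\chi(\{f>0\})-\chi(\{f<0\})$, both sets being taken in $\mathbb{RP}^n$.

*Proof.* Here $E=mf$ and $\omega=df$. For small $c>0$, the set $S\cap\{f\ge c\}$ is a compact manifold with boundary and a deformation retract of $S\cap\{f>0\}$. Its interior contains all critical points of $f|_S$ with $f>0$. The gradient of $-f|_S$ points outward along its boundary.

The Poincaré–Hopf theorem gives $\iota(\nabla f)=\chi(S\cap\{f>0\})$. Likewise $\iota(-\nabla f)=\chi(S\cap\{f<0\})$. Now apply Proposition 6 and Lemma 7(a), and use the double covering $S\to\mathbb{RP}^n$. ∎

Poincaré duality modulo 2 gives $\chi_c(U)=(-1)^n\chi(U)$ for every open semialgebraic $U\subset\mathbb{RP}^n$. Hence the projective hypersurface $\{f=0\}$ satisfies
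$$\chi(\{f=0\})=\chi(\mathbb{RP}^n)-(-1)^n\operatorname{sig}H(\nabla f).\tag{5}$$

From now on, let $P\in\mathbb R[y_1,\dots,y_n]$ have degree at most $d$, and put
$$p=x_0^dP(x_1/x_0,\dots,x_n/x_0).$$
The complement of $\{x_0p=0\}$ in $\mathbb{RP}^n$ is $\{P\ne0\}\subset\mathbb R^n$. With $m=d+1$ we obtain
$$(-1)^n\chi_c(\{P=0\})=1-\operatorname{sig}H\bigl(\nabla(x_0p)\bigr).\tag{6}$$

## 6. The ordinary Euler characteristic

Keep $m=d+1$. The map $x\mapsto(x_1/x_0,\dots,x_n/x_0)$ identifies $S_+=S\cap\{x_0>0\}$ with $\mathbb R^n$. For $0<t<1$, the set $B_t=S\cap\{x_0\ge t\}$ corresponds to the closed ball $\{\sum y_i^D\le t^{-D}-1\}$. The form $dx_0|_S$ does not vanish on $\partial B_t$.

**Lemma 9.** There is $M_0=M_0(n,d,k)$ with the following property. Let $M>M_0$ be an integer, let $p$ be any form of degree $d$, and put $\theta=p/x_0^M$ on $S_+$. For all sufficiently small $t>0$, the function $\theta$ has positive outward derivative at every critical point of $\theta|_{\partial B_t}$ where $p>0$.

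*Proof.* The set
$$\Gamma=\{(p,t,c): 0<t<1,\ c\text{ is a critical value of }p|_{\partial B_t}\}$$
is semialgebraic. Describe it by a Boolean combination of sign conditions on finitely many polynomials $Q_j(p,t,c)$. Let $M_0$ bound their degrees in $t$.

Fix $p$. For each $t$ there are finitely many critical values, so the slice $\Gamma_p\subset\mathbb R^2$ has empty interior. Each of its points is therefore a zero of some $Q_j(p,\cdot,\cdot)$ that is not identically zero. After division by a power of $c$, such a polynomial has the form $q_0(t)+c\,q_1(t,c)$, with $q_0\ne0$ and $\deg q_0\le M_0$. Since $\Gamma_p$ is bounded, there is $C>0$ such that
$$|c|\ge Ct^{M_0}\qquad\text{whenever }(t,c)\in\Gamma_p,\ c\ne0,\text{ and }t\text{ is small}.\tag{7}$$

The restrictions of $\theta$ and $p$ to $\partial B_t$ have the same critical points. At such a point $z$ with $p(z)>0$, there is a unique real $\lambda(z)$ such that $d\log p=\lambda(z)\,d\log x_0$ on $T_zS$. Then
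$$d\log\theta=(\lambda(z)-M)\,d\log x_0\quad\text{on }T_zS .$$
Since $x_0$ decreases in the outward direction, we must show that $\lambda(z)<M$ when $t$ is small.

Suppose not. Semialgebraic choice gives a $C^1$ curve $z(t)\in\partial B_t$ of such points, defined for small $t>0$, with $\lambda(z(t))\ge M$. Then $\frac{d}{dt}\log p(z(t))\ge M/t$. Integrating gives $0<p(z(t))\le C't^M$ as $t\to0$. This contradicts (7). ∎

**Proposition 10.** Fix $n,d,k$. For every sufficiently large integer $M$, and all $P$ of degree at most $d$,
$$\chi(\{P=0\})=1-\operatorname{sig}H(v_{p,M}).\tag{8}$$

*Proof.* Take an integer $M>\max(d,M_0)$ outside the finite set of Lemma 7(b). Both $v_{p,M}$ and $-v_{p,M}=v_{-p,M}$ are admissible. By Proposition 6, $2\operatorname{sig}H(v_{p,M})$ is the sum of the indices of $-\operatorname{sgn}(E)\,\omega|_S$ on $\{E\neq0\}$.

This form is invariant under $x\mapsto-x$, and $E$ vanishes where $x_0=0$. So $\operatorname{sig}H(v_{p,M})$ is the part of the sum coming from $S_+$. On $S_+$ we have $\operatorname{sgn}E=\operatorname{sgn}p$ and $-\omega=x_0^{M+1}d\theta$. Thus
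$$\operatorname{sig}H(v_{p,M})=N(p)+N(-p),$$
where $N(p)$ is the sum of the indices of $d\theta$ at its finitely many zeros in $S_+\cap\{p>0\}$.

Choose $t$ so small that these zeros are interior to $B_t$ and Lemma 9 applies. By Hardt triviality, we may also assume that $B_t\cap\{\theta\le0\}$ is a deformation retract of $S_+\cap\{p\le0\}\cong\{P\le0\}$.

Next choose $c>0$ smaller than all positive critical values of $\theta$ and of $\theta|_{\partial B_t}$. Take it so small that $B_t\cap\{\theta\le c\}$ deformation retracts to $B_t\cap\{\theta\le0\}$.

Apply Morse theory on the manifold with boundary $B_t$, above level $c$. A small perturbation of $\theta$, supported in $\{\theta>c\}$, makes its interior and boundary critical points there nondegenerate. It preserves the total interior index and the outward condition of Lemma 9. A boundary critical point with positive outward derivative does not change the homotopy type of the sublevel set. An interior critical point of Morse index $j$ attaches a $j$-cell and has index $(-1)^j$. Therefore
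$$N(p)=\chi(B_t)-\chi(B_t\cap\{\theta\le c\})=1-\chi(\{P\le0\}).$$
Likewise $N(-p)=1-\chi(\{P\ge0\})$. The Mayer–Vietoris sequence gives
$$\chi(\{P\le0\})+\chi(\{P\ge0\})=1+\chi(\{P=0\}),$$
and (8) follows. ∎

The integer $M$ affects only the numerical coefficients of the entries of $H(v_{p,M})$. The bounds on its size and degrees below do not involve $M$.

## 7. Proofs of the upper bounds

### Proof of Theorem 2(1)

Choose $k\equiv m\pmod2$ with
$$\frac m{n+1}<k\le\frac m{n+1}+2 .$$
Then $D-1\le(m+1)\bigl(1+\frac1{n+1}\bigr)$, so $(D-1)^n<3(m+1)^n$. Also $(D-1)/k<n+2$.

Once $a_1,\dots,a_n$ and the class of $|a|$ modulo $k$ are fixed, there are at most $n+2$ choices of $a_0$. Together with (∗), this shows that both $H$ and $H'$ satisfy
$$\text{size}<3(n+2)(m+1)^n,\qquad \text{degree of entries}\le\frac{2(n+1)(D-1)}k\le2(n+1)(n+2).\tag{9}$$
Take $m=d+1$ and $T(P)=H(v_{p,M})$, and apply (8). For compact supports, take $H(\nabla(x_0p))$ and apply (6). ∎

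### Proof of Theorem 1

Put $P=P_1$ if $l=1$, and $P=\sum P_i^2$ otherwise. Its degrees are at most $\nu d$ in $y$ and $\nu e$ in $w$.

The matrix $T(P(w,\cdot))$ has size $r<3(n+2)(\nu d+2)^n$. Its entries have degree at most $2\nu e(n+1)(n+2)$ in $w$. By Lemma 5, for every $w$,
$$\chi(X_w)=\operatorname{sgn}1+\sum_{j=1}^r\operatorname{sgn}\bigl(-c_{j-1}(w)c_j(w)\bigr).$$
There are $r+1\le3(n+2)(\nu d+2)^n$ terms. Since $c_j$ is a sum of $j\times j$ minors, each polynomial has degree at most
$$2r\cdot2\nu e(n+1)(n+2)\le12\nu e(n+2)^3(\nu d+2)^n .$$
The same argument applies to $\chi_c$ by (6). It applies to projective families by (5) with $m=\nu d$, since $\chi(\mathbb{RP}^n)\in\{0,1\}$. ∎

### Proof of Corollary 4

(a) Let $j$ be the maximal rank of $T$ on $W$. Then $c_j$ is not identically zero on $W$. Where it is nonzero, it is the product of the $j$ nonzero eigenvalues. There $\operatorname{sig}T\equiv j-1+\operatorname{sgn}c_j\pmod4$. Take $\mu=2-j$ and $g=-c_j$.

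(b) By additivity, we may assume $\varphi=\operatorname{sgn}P$. Let $m\in\{d+1,d+2\}$ be even, and put $f=x_0^{m-d}p$. Proposition 8 gives
$$\int\operatorname{sgn}P\,d\chi_c=(-1)^n\operatorname{sig}H'(\nabla f).$$
Apply (9) and Lemma 5. ∎

### Proof of Theorem 2(2)

We linearize $H(v)$ by the usual Schur complement construction, as used for determinantal representations in [HMV]. The product form of (3) keeps the size small. This time take $k=m$, so $D=2m$.

Put $\Theta=h^{n+1}(x_0\cdots x_n)^{-D}$, which has degree zero. Then
$$H_{ab}=\operatorname{CT}\Bigl(x^b\,\Theta\cdot x^a\prod_{i=0}^n(1-u_i)^{-1}\Bigr).\tag{10}$$
The indices of $H$ satisfy $|a|\le(2n+1)m$. A term contributing to (10) contains exactly $(|a|+|b|)/m\le4n+2$ monomial factors from the $u_i$. Each factor has degree $-m$ and an exponent vector of $\ell^1$-norm less than $3m$.

Hence the product of $x^a$ with any subcollection of these factors lies in the span $V$ of the Laurent monomials $x^\gamma$ satisfying
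$$\textstyle\sum_i\gamma_i\in m\mathbb Z,\qquad\bigl|\sum_i\gamma_i\bigr|\le(2n+1)m,\qquad\sum_i|\gamma_i|\le R:=7(2n+1)m .$$
Such a monomial is determined by its degree and by $\gamma_1,\dots,\gamma_n$. Since $n+R\le22nm$,
$$\dim V\le(4n+3)\,2^n\binom{n+R}{n}\le(4n+3)(120m)^n .$$

Let $U_i:V\to V$ be multiplication by $u_i$, followed by deletion of the monomials outside $V$. It is linear in $v$. It is nilpotent because it lowers degrees.

Let $K$ be the block matrix on $V^{n+1}$ with diagonal blocks $I-U_0,\dots,I-U_n$, subdiagonal blocks $-I$, and zeros elsewhere. It is invertible for every $v$. The bottom left block of $K^{-1}$ is $(I-U_n)^{-1}\cdots(I-U_0)^{-1}$.

The deletions remove no term contributing to (10). Thus
$$H=\Xi^{\mathsf T}K^{-1}\Lambda,$$
where $\Lambda$ and $\Xi$ are constant integer matrices. Column $a$ of $\Lambda$ is $x^a$ in the first block. Column $b$ of $\Xi$ is the functional $Q\mapsto\operatorname{CT}(x^b\Theta Q)$ on the last block. Put
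$$L=\begin{pmatrix}0&K&\Lambda\\K^{\mathsf T}&0&-\Xi\\ \Lambda^{\mathsf T}&-\Xi^{\mathsf T}&0\end{pmatrix}.$$
The upper left $2\times2$ block matrix is invertible and has signature zero. Its Schur complement is $H+H^{\mathsf T}=2H$. So $\operatorname{sig}L=\operatorname{sig}H$ for every $v$.

The matrix $L$ is affine-linear in $v$ and has size at most $(2n+3)\dim V$. Now take $m=d+1$ and apply (8) or (6). ∎

## 8. Proof of Theorem 3

### Part (a)

Consider the hypersurfaces
$$\sum_{i=1}^ny_i^d+\sum_{|\alpha|<d}w_\alpha y^\alpha+z^e=0,$$
with parameters $(w_\alpha,z)$. The family is proper because $d$ is even. Restricting (1) to an affine subspace of parameters increases neither $s$ nor the degrees. We use two such subspaces.

*The number of signs.* Let $\tau$ be the monic Chebyshev polynomial of degree $d$. As in Chmutov's construction of nodal hypersurfaces, put $\Phi(y)=\sum_i\tau(y_i)$. The polynomials $\Phi-t$ form a line in our family.

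The proper function $\Phi$ has $(d-1)^n$ critical points, all nondegenerate. Its value at a critical point of Morse index $j$ is $2^{1-d}(2j-n)$. So some critical level $t_0$ contains $N\ge(d-1)^n/(n+1)$ critical points, all of the same index $j$. For small $\eta>0$, the Morse lemma gives
$$\chi(\{\Phi=t_0\})-\chi(\{\Phi=t_0-\eta\})=N\bigl(1-\chi(S^{j-1})\bigr)=(-1)^jN,$$
where $S^{-1}=\emptyset$. For small $\eta$, the sign of a given polynomial in $t$ changes by at most $1$ between $t_0$ and $t_0-\eta$. Hence $s\ge N$.

*The degree.* Restrict to the polynomials
$$\sum_i y_i^d-d\sum_i b_iy_i-1+z^e,$$
with parameters $(b,z)$. Write $b_i=t_i^{d-1}$, which is a homeomorphic change of parameters. The polynomial is strictly convex in $y$, with minimum
$$q(t,z)=z^e-1-(d-1)\sum_i t_i^d .$$
The fibre is a point if $q=0$, and is empty if $q>0$. At every real zero of $q$ we have $\partial q/\partial z\ne0$. So the Euler characteristic is discontinuous at every such zero.

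The polynomial $1+(d-1)\sum t_i^d$ is nonconstant and squarefree. By Eisenstein's criterion, $q$ is irreducible over $\mathbb C$. It has smooth real zeros, so its real zeros are Zariski dense in its complex zero set.

The product of those restricted $g_j$ that are not identically zero must vanish at all discontinuities. Hence $q$ divides a nonzero polynomial $g_j(t_1^{d-1},\dots,t_n^{d-1},z)$ for some $j$. This polynomial is invariant under $t_i\mapsto\zeta_it_i$ whenever $\zeta_i^{d-1}=1$. It is therefore divisible by the $(d-1)^n$ distinct irreducible polynomials
$$z^e-1-(d-1)\sum_i\zeta_it_i^d .$$
So $\deg_zg_j\ge e(d-1)^n$.

*The size of $L$.* Take $e=1$ and restrict $L$ to the last subfamily. Let $c_j$ be the last coefficient of $\det(I+tL)$ that is not identically zero. Where $c_j\ne0$, the rank is maximal and the signature is locally constant. Thus $c_j$ vanishes at all discontinuities. The preceding argument gives $(d-1)^n\le\deg c_j\le\operatorname{size}L$. ∎

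### Part (b)

We use the Cayley trick. A tuple $w=(f_1,\dots,f_l)$ defines a divisor
$$Y_w=\Bigl\{\sum_j z_jf_j(x)=0\Bigr\}$$
of the very ample bundle $\mathcal O(1,d)$ on $Y=\mathbb P^{l-1}_{\mathbb C}\times\mathbb P^n_{\mathbb C}$.

We recall a standard fact about dual varieties [GKZ, Chapters 1 and 2]. Suppose the top Chern number $N_l$ of the first jet bundle of $\mathcal O(1,d)$ is nonzero. Then the tuples with $Y_w$ singular form an irreducible hypersurface $\mathcal D$ of degree $N_l$. For general $w\in\mathcal D$, the only singularity of $Y_w$ is one ordinary double point.

By the Euler sequences, $N_l$ is the coefficient of $\alpha^{l-1}\beta^n$ in
$$\frac{(1+d\beta)^l\,\bigl(1+\alpha+(d-1)\beta\bigr)^{n+1}}{1+\alpha+d\beta}.$$
Substituting $\alpha=(1+d\beta)\alpha'$ shows that $N_l$ is the coefficient of $\alpha'^{\,l-1}$ in $(n+1)(d-1+d\alpha')^n$. Thus
$$\sum_{l=1}^{n+1}N_l=(n+1)(2d-1)^n .$$
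Choose $l$ with $N_l\ge(2d-1)^n$.

The number $\chi(Y_w)$ is constant off $\mathcal D$. At a general point of $\mathcal D$ it differs from that constant by $\pm1$. Projection to $\mathbb P^n_{\mathbb C}$ gives
$$\chi(Y_w)=(l-1)(n+1)+\chi(X_w(\mathbb C)).$$
Complex conjugation gives $\chi(X_w(\mathbb C))\equiv\chi(X_w(\mathbb R))\pmod2$ for real $w$. So the parity of $\chi(X_w(\mathbb R))$ at a general real point of $\mathcal D$ differs from its parity off $\mathcal D$.

The real points of $\mathcal D$ are Zariski dense in it. Indeed, $\mathcal D$ is the image of the vector bundle over $Y$, defined over $\mathbb R$, whose fibre at a point consists of the sections singular there.

The Euler characteristic is therefore discontinuous on a Zariski dense subset of $\mathcal D$. Since $\mathcal D$ is irreducible, some nonzero $g_j$ vanishes on it. Hence $\deg g_j\ge N_l\ge(2d-1)^n$. ∎
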